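# A short proof of the Ito–Miura theorem on Seshadri constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ito and Miura bounded the Seshadri constant of a projective variety in terms of the degrees of its equations. They also computed it at every point of every Fano complete intersection in a rational homogeneous space of Picard number one. We give a shorter proof that works directly with the given variety and point. The lower bound is one application of Bézout's theorem. The curve attaining it is either given by a formula or is a conic, found by intersecting a family of polar lines with a linear space.

## 1. Introduction

We work over $\mathbb C$. Varieties are integral, projective and of positive dimension, and may be singular. For a variety $X\subset\mathbb P^N$ and $p\in X$, the Seshadri constant of $\mathcal O_X(1)$ at $p$ is
$$\varepsilon(X;p)=\inf_C\frac{\deg C}{\operatorname{mult}_pC},$$
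where $C$ runs over the integral curves on $X$ through $p$. Let $F_p(X)$ be the set of lines on $X$ through $p$. Since $\operatorname{mult}_pC\le\deg C$, we have $\varepsilon(X;p)=1$ whenever $F_p(X)\neq\emptyset$. So only the case $F_p(X)=\emptyset$ needs attention.

Let $d_p(X)$ be the least $d$ such that the ideal sheaf of $X$ is generated at $p$ by forms of degree at most $d$. We prove the three theorems of Ito and Miura [IM, Theorems 1.5, 3.1, 1.7 and Corollary 3.4].

**Theorem A.** *If $F_p(X)=\emptyset$, then*
$$\varepsilon(X;p)\ge \frac{d_p(X)}{d_p(X)-1}.$$
*For all $n\ge1$ and $d\ge2$, equality occurs with $\dim X=n$ and $d_p(X)=d$. One can take $X$ smooth unless $n=1$ and $d\ge3$.*

The last exception is not mentioned in the arXiv version of [IM], but it is necessary. On a smooth curve, $\varepsilon(X;p)=\deg X$ is an integer.

**Theorem B.** *Let $p\in X\subset Y\subset\mathbb P^N$, with $X$ and $Y$ varieties. Suppose that near $p$ the set $X$ is cut out in $Y$ by forms of degrees $d_1\le\dots\le d_r$, and that*
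$$F_p(Y)\ne\emptyset,\qquad \textstyle\sum_j d_j\le\dim F_p(Y)+1,\qquad d_p(Y)\le d_r.$$
*If $F_p(X)=\emptyset$, then $\varepsilon(X;p)=d_r/(d_r-1)$.*

**Theorem C.** *Let $Y\subset\mathbb P^N$ be a rational homogeneous space of Picard number one, embedded by the ample generator. Let the variety $X\subset Y$ be a complete intersection of hypersurfaces of degrees $d_1\le\dots\le d_r$, with $-K_X$ ample. Put $d=\max(2,d_r)$. At every $p\in X$ with $F_p(X)=\emptyset$,*
$$d_p(X)=d\qquad\text{and}\qquad\varepsilon(X;p)=\frac d{d-1}.$$

### Previous work

Bauer [Ba] proved the lower bound for smooth surfaces, with $\deg X$ in place of $d_p(X)$. Chan [Ch] extended this to singular surfaces in $\mathbb P^3$ and to smooth threefolds. Ito [It] computed Seshadri constants of some Fano manifolds at very general points. The proofs in [IM] are the only earlier proofs of Theorems A–C known to me.

The longest part of [IM] is the case $d_r=1$ of Theorem C. There the authors use semicontinuity to pass to a general point of a general linear section. They smooth a pair of lines on an auxiliary section of index two, using a result of Hwang. They then show that a general hyperplane section containing a general conic is smooth, treating surfaces separately by the Hodge index theorem. Finally, they determine the splitting type of the normal bundle of the conic in that section.

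### What is new

The main new step is the polar line argument of Lemma 3, which replaces that whole chain. It needs no auxiliary section, smoothing, Bertini argument or splitting type. Its only input from deformation theory is the standard lower bound for the dimension of a Hilbert scheme. It applies to arbitrary linear sections, and to quadratically defined manifolds that need not be homogeneous.

The other parts also become shorter.

* Lemma 1 applies Bézout's theorem on the cone over the curve being tested. This replaces the auxiliary divisors of [IM]. The numerical step is Chan's [Ch, proof of Proposition 1.3], who used it on the tangent cone of a surface in $\mathbb P^3$.
* Lemma 2 uses the same equations as [IM, Theorem 3.1], but parametrizes the curve. This removes the need for general equations and for semicontinuity.
* A short argument with the stabilizer of a point replaces the appeal to Hwang's result.
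* The sharpness examples are explicit and independent of Theorem C.

The division into the cases $d_r\ge 2$ and $d_r=1$, and the idea of starting from a pair of lines, come from [IM]. No result of [IM] is used.

## 2. Notation and standard facts

Write $\mathbb P^N=\mathbb P(V)$, the space of lines in $V$. We use $p$ also for a vector representing the point, and fix a splitting $V=\mathbb Cp\oplus W$. Lines through $p$ correspond to points of $\mathbb P(W)$, so $F_p(Y)$ is a closed subset of $\mathbb P(W)$, taken with its reduced structure. The chart $v\mapsto[p+v]$ identifies Zariski tangent spaces at $p$ with subspaces of $W$.

For an integral curve $C$, the number $\operatorname{mult}_pC$ is the degree of the scheme-theoretic preimage of $p$ in the normalization of $C$. A *conic* is a plane curve of degree two, possibly singular.

We use two standard results.

**(Q)** The ideal of a rational homogeneous space, embedded by the complete linear system of an ample line bundle, is generated by quadrics (Kostant; see [Li], [Ra]).

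**(H)** Let $Y$ be a smooth variety of dimension $n$, and let $C\subset Y$ be a local complete intersection curve. Then
$$\dim_{[C]}\operatorname{Hilb}(Y)\ge -K_Y\cdot C+(n-3)\chi(\mathcal O_C)$$
(Grothendieck's estimate with Riemann–Roch; see [Ko, §I.2 and Theorem II.1.14]).

We apply (H) only to lines and reduced conics, for which $\chi(\mathcal O_C)=1$. If $p\in C$, then by flatness the local equations of $C$ lift to $n-1$ equations $g_1,\dots,g_{n-1}$ defining the universal curve in $\operatorname{Hilb}(Y)\times Y$ near $([C],p)$. Thus passing through $p$ imposes at most $n-1$ conditions. For lines this gives:
$$\text{if } -K_Y=\mathcal O_Y(i),\text{ every component of }F_p(Y)\text{ has dimension at least }i-2.\tag{1}$$

## 3. The lower bound

**Lemma 1.** *Suppose that near $p$ the variety $X$ is the common zero set of forms of degree at most $d$, and that $F_p(X)=\emptyset$. Then $d\ge2$ and $\varepsilon(X;p)\ge d/(d-1)$.*

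*Proof.* Let $C\subset X$ be an integral curve of degree $e$, with multiplicity $m\ge1$ at $p$. It is not a line, so its projection from $p$ is a curve of degree at most $e-m$. Hence the cone $S$ over $C$ with vertex $p$ is an integral surface of degree at most $e-m$.

Since $S$ contains lines through $p$, it is not contained in $X$. As $S$ is irreducible, the same is true in every neighbourhood of $p$. So one of the given forms vanishes on $C$ but not on $S$. Bézout's theorem gives
$$e\le d\deg S\le d(e-m),$$
that is, $(d-1)e\ge dm$. ∎

## 4. An explicit curve

**Lemma 2.** *Let $p\in Y\subset\mathbb P^N$, and let $f_1,\dots,f_r$ be forms of degrees $d_1,\dots,d_r$ vanishing at $p$. Suppose that $d:=d_r\ge2$ and $\dim F_p(Y)\ge\sum d_j-1$. If $Z=Y\cap\{f_1=\dots=f_r=0\}$ contains no line through $p$, then it contains an integral curve $C\ni p$ with $\deg C/\operatorname{mult}_pC=d/(d-1)$.*

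*Proof.* For $v\in W$, expand
$$f_j(xp+v)=\sum_{k=1}^{d_j}x^{d_j-k}f_{j,k}(v),\qquad \deg f_{j,k}=k.$$
Put $a=f_{r,d-1}$ and $b=f_{r,d}$. The other $\sum d_j-2$ coefficients vanish on some integral curve $\Gamma\subset F_p(Y)$, by the dimension hypothesis.

For $[v]\in\Gamma$, the point $[xp+v]$ lies on $Z$ exactly when $xa(v)+b(v)=0$. Since $Z$ contains no line through $p$, the forms $a$ and $b$ have no common zero on $\Gamma$. As $b$ has a zero on $\Gamma$, we also get $a|_\Gamma\not\equiv0$. Thus
$$\varphi:\Gamma\to Z,\qquad [v]\mapsto[a(v)v-b(v)p]$$
is a morphism given by forms of degree $d$. It is birational onto its image $C$, because projection from $p$ inverts it. The scheme $\varphi^{-1}(p)$ is the divisor of $a$. Therefore
$$\deg C=d\deg\Gamma,\qquad \operatorname{mult}_pC=(d-1)\deg\Gamma.\qquad∎$$

**Proof of Theorem B.** Near $p$, the set $X$ is cut out by forms of degree at most $d_r$. Lemma 1 gives $d_r\ge2$ and $\varepsilon(X;p)\ge d_r/(d_r-1)$. The curve of Lemma 2 is irreducible and passes through $p$, so it lies on $X$. It attains the bound. ∎

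## 5. Conics in linear sections

**Lemma 3.** *Let $Y\subset\mathbb P^N$ be a smooth variety that is set-theoretically an intersection of quadrics, with $-K_Y=\mathcal O_Y(r+1)$ and $r\ge1$. Suppose that $F_p(Y)$ is nonempty and is not a linear space. Then for every linear space $\Lambda\ni p$ of codimension $r$, the intersection $Y\cap\Lambda$ contains a line or a smooth conic through $p$.*

We first find an $r$-dimensional family of conics tangent to $\Lambda$ at $p$. The plane of each is spanned by the tangent line and a polar line. We then show that a polar line can be made to lie in $\Lambda$ too.

*Proof.* Put $n=\dim Y$ and $F=F_p(Y)$. Write $\Lambda=\mathbb P(\mathbb Cp\oplus U)$, with $U\subset W$ of codimension $r$. Assume that $Y\cap\Lambda$ contains no line through $p$, that is, $F\cap\mathbb P(U)=\emptyset$.

Collect quadrics defining $Y$ into one quadratic map $Q:V\to\mathbb C^s$. Let $B$ be the symmetric bilinear map with $B(v,v)=Q(v)$. Put $T=T_pY\cap U$, so that $\dim T\ge n-r$. For $u\in T\setminus\{0\}$ we have
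$$B(p,u)=0,\qquad Q(u)\neq0.\tag{2}$$
The first holds because $u$ is tangent to $Y$. The second holds because otherwise $[u]\in F\cap\mathbb P(U)$.

**Step 1: tangent conics.** Let $M\subset\operatorname{Hilb}(Y)\times\mathbb P(T)$ be the locally closed set of pairs $(C,[u])$ such that $C$ is a reduced conic through $p$ and $u\in T_pC$. We claim that $\dim M\ge r$.

Projection from $\mathbb P(U)$ is a finite morphism $F\to\mathbb P(W/U)=\mathbb P^{r-1}$. By (1), $F$ therefore has pure dimension $r-1$. Since $F$ is not linear, a general fibre has $\deg F\ge2$ points. So there are distinct $[v],[v']\in F$, scaled so that $u_0=v-v'\in U$. The union $C_0$ of the two corresponding lines has tangent space $\langle v,v'\rangle$ at $p$. Hence $(C_0,[u_0])\in M$.

Near this point, $\operatorname{Hilb}(Y)$ parametrizes reduced conics. With the $g_k$ of Section 2, $M$ is locally defined by the $2(n-1)$ equations
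$$g_k(C,p)=0,\qquad \partial_ug_k(C,p)=0,$$
where $\partial_u$ differentiates along $Y$ in the direction $u$. By (H),
$$\dim M\ge\big(2(r+1)+n-3\big)+(n-r-1)-2(n-1)=r.$$

**Step 2: polar lines.** Let $D\subset\mathbb P(W)$ be the set of $[w]$ for which there exist $[u]\in\mathbb P(T)$ and $a,b\in\mathbb C$ with
$$Q(xp+yu+zw)=(y^2+axz+bz^2)\,Q(u)\quad\text{for all }x,y,z.\tag{3}$$
By (2), such $a,b$ exist exactly when
$$B(u,w)=0,\qquad B(p,w)\wedge Q(u)=0,\qquad Q(w)\wedge Q(u)=0.$$
These equations define a closed subset of $\mathbb P(T)\times\mathbb P(W)$, so its projection $D$ is closed. We claim that $\dim D\ge r$.

Take $(C,[u])\in M$. Let $\Pi=\mathbb P(\mathbb Cp\oplus E)$ be the plane of $C$, where $u\in E\subset W$, and let $c$ be an equation of $C$ in $\Pi$. Each component of $Q$ restricts on $\Pi$ to a constant multiple of $c$. Since $Q(u)\neq0$, it follows that $c(u)\ne0$ and that $C=Y\cap\Pi$ as sets.

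Let $w$ span the $c$-orthogonal complement of $u$ in $E$. (The line joining $p$ to $[w]$ is the polar of $[u]$ with respect to $C$.) Then (3) holds, and $(a,b)\neq(0,0)$ because $C$ is reduced. This defines a morphism
$$M\to D,\qquad (C,[u])\mapsto[w].$$

Its fibres are finite. Indeed, at least one of
$$2B(p,w)=aQ(u),\qquad Q(w)=bQ(u)$$
is nonzero, so $[w]$ determines $[Q(u)]$. The map $[u]\mapsto[Q(u)]$ on $\mathbb P(T)$ is finite, since by (2) it is given by quadrics with no common zero. So there are finitely many choices of $[u]$. Each determines $\Pi$, and hence $C=Y\cap\Pi$. Thus $\dim D\ge\dim M\ge r$.

**Step 3: intersecting with $\Lambda$.** The closed set $D$ has dimension at least $r$, so it meets $\mathbb P(U)$. Hence (3) holds for some nonzero $u\in T$ and $w\in U$. These vectors are independent, since $B(u,w)=0\neq B(u,u)$.

The plane spanned by $p,u,w$ lies in $\Lambda$. By (3), it meets $Y$ in the conic
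$$y^2+axz+bz^2=0,$$
which contains $p$. If $a=0$, this conic consists of lines through $p$, contrary to our assumption. So $a\ne0$, and the conic is smooth. ∎

## 6. Proof of Theorem C

Write $Y=G/P$, where $G$ is semisimple and simply connected and acts linearly on $V$. The stabilizer $P$ of $p$ is the maximal parabolic subgroup attached to a simple root $\alpha$, and $\mathcal O_Y(1)$ corresponds to the fundamental weight $\omega_\alpha$. The orbit of $p$ under the copy of $SL_2$ attached to $\alpha$ is a curve of degree $\langle\omega_\alpha,\alpha^\vee\rangle=1$. So $F_p(Y)\ne\emptyset$.

Let $-K_Y=\mathcal O_Y(i)$. Adjunction, the ampleness of $-K_X$, and (1) give
$$\textstyle\sum_j d_j\le i-1\le\dim F_p(Y)+1.\tag{4}$$
By (Q), $d_p(X)\le d$. Lemma 1 then gives
$$\varepsilon(X;p)\ge\frac{d_p(X)}{d_p(X)-1}\ge\frac d{d-1}.\tag{5}$$
Both assertions of the theorem follow once we find an integral curve $C\subset X$ through $p$ with $\deg C/\operatorname{mult}_pC=d/(d-1)$. If $d_r\ge2$, Lemma 2 provides one, by (4).

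Suppose $d_r=1$. Then $X=Y\cap\Lambda$, with $\Lambda$ linear of codimension $r$. Since $F_p(X)=\emptyset$, we have $\dim F_p(Y)\le r-1$, and (4) forces $i=r+1$. Lemma 3 gives a smooth conic through $p$, which has the required ratio $2$, provided that $F_p(Y)$ is not linear.

Suppose $F_p(Y)$ is linear. By homogeneity, for each $q\in Y$ the union $L_q$ of the lines on $Y$ through $q$ is a linear space, of positive dimension independent of $q$. If $q\in L_p$, then $L_p\subset L_q$, and so $L_p=L_q$. Hence $\{g\in G: gp\in L_p\}$ is the stabilizer of $L_p$. This closed subgroup strictly contains $P$, so it is $G$. Thus $Y=L_p$ is linear. Then $X$ is linear too, contradicting $F_p(X)=\emptyset$. ∎

## 7. Proof of Theorem A

The inequality is Lemma 1. For sharpness, the chain (5) shows that it suffices to find $p\in X$ such that $F_p(X)=\emptyset$, $d_p(X)\le d$, and some curve through $p$ has ratio $d/(d-1)$.

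For $d=2$, take the second Veronese embedding of $\mathbb P^n$. It is defined by quadrics, contains no lines, and has a smooth conic through every point.

For $d\ge3$, let $o=[1:0:0:0]$ and
$$S=\{f=0\}\subset\mathbb P^3,\qquad f=x_0^{d-1}x_3+x_0x_1^{d-1}+x_2^d+x_3^d.$$
The surface $S$ is smooth. Indeed, $\partial_1f=\partial_2f=0$ gives $x_0x_1=x_2=0$, and in either case $x_0=0$ or $x_1=0$, the equations $\partial_0f=\partial_3f=0$ force all coordinates to vanish.

The set $F_o(S)$ is defined by $x_3=x_1^{d-1}=x_2^d+x_3^d=0$, so it is empty. The tangent plane section
$$C=\{x_3=x_0x_1^{d-1}+x_2^d=0\}$$
is integral, of degree $d$ and multiplicity $d-1$ at $o$. This is an explicit instance of Bauer's examples [Ba, §2].

For $n=1$, take $X=C$ and $p=o$. For $n\ge2$, embed $\mathbb P^3\times\mathbb P^{n-2}$ by $\mathcal O(1,2)$, and take the smooth variety $X=S\times\mathbb P^{n-2}$ with $p=(o,q)$ for any $q$. Every line on $X$ lies in a fibre $S\times\{q'\}$, so $F_p(X)=\emptyset$.

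The ambient product is defined by quadrics, by (Q). Choose a linear form $y$ on $\mathbb P^{n-2}$ with $y(q)\neq0$. Near $p$, the scheme $X$ is cut out in the product by $f(x_0y^2,\dots,x_3y^2)$, which has degree $d$ in the embedding coordinates. So $d_p(X)\le d$. Finally, the curve $C\times\{q\}$ has ratio $d/(d-1)$. ∎
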